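\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\ep{\varepsilon}
\def\en{\mathbb N}
\def\er{\mathbb R}
\def\zet{\mathbb Z}
\def\E{\mathcal E}
\def\fl{\operatorname{fl}}
\def\rk{\operatorname{rk}_{\pm}}
\def\bs{\operatorname{bs}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Convexity conditions implying the Banach-Saks property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every matrix with entries $0,\pm1$ defines a convexity condition on Banach spaces. Uniform non-squareness and the inequalities behind B-, J-, P- and O-convexity are examples. We prove that such a condition implies the Banach-Saks property, or reflexivity, if and only if the matrix has sign rank at most two. One explicit nonreflexive space satisfies all the remaining conditions at once. As an application, a polyhedral space embeds almost isometrically into every nonreflexive space if and only if its dimension is at most two. Among non-polyhedral spaces there are non-Euclidean ones of higher dimension with this property.
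\end{abstract}
\maketitle

\section{Introduction}

The \emph{Banach-Saks property} of a Banach space $X$ asks that from every bounded sequence one can select a subsequence whose arithmetic means converge in norm. Kakutani \cite{Kaku} derived it from uniform convexity, and Nishiura and Waterman \cite{NiWa} showed that it forces reflexivity. Bendov\'a, Kalenda and Spurn\'y \cite{BKS} measured its failure by a number $\bs(B_X)\in[0,2]$ and found that the failure is never slight. By \cite[Theorems 5.1 and 5.2]{BKS}, this number is at least $1$ if $X$ is not reflexive, and it equals $0$ or $2$ if $X$ is reflexive.

In this paper we ask which inequalities between finitely many vectors of the unit ball force $\bs(B_X)=0$. We answer this for all inequalities of the following kind.

A \emph{pattern} is an $m\times n$ matrix $S=(\sigma_{ji})$ with entries in $\{-1,0,1\}$ and with no zero row. Let $k_j$ be the number of nonzero entries in the $j$-th row, and set
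\begin{equation}
\fl_S(X)=\sup\left\{\min_{1\le j\le m}\frac1{k_j}\norm{\sum_{i=1}^n\sigma_{ji}x_i}\colon x_1,\dots,x_n\in B_X\right\}.
\end{equation}
We call $X$ \emph{$S$-convex} if $\fl_S(X)<1$. Geometrically, $S$ prescribes a system of simplices with vertices among $\pm x_1,\dots,\pm x_n$. The equality $\fl_S(X)=1$ says that all of them can be placed arbitrarily close to the unit sphere simultaneously. The classical examples are these.
\begin{itemize}
\item The rows $(1,1)$ and $(1,-1)$ define uniformly non-square spaces \cite{J64}.
\item The $2^n$ rows from $\{-1,1\}^n$ define uniformly non-$\ell_1^n$ spaces. A space with this property for some $n$ is called B-convex \cite{Beck}.
\item The $n$ rows consisting of $k$ ones followed by $n-k$ minus ones, $1\le k\le n$, form a pattern $J_n$. These patterns define J-convexity \cite{J64,SS}.
\item The rows $e_i-e_k$, $i<k$, define P-convexity \cite{Kott}, and the rows $e_i\pm e_k$, $i<k$, define O-convexity \cite{NS}.
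\end{itemize}

All these conditions except B-convexity imply superreflexivity, and hence the Banach-Saks property. Whether B-convexity implies reflexivity was open for ten years, until James \cite{J74} constructed a nonreflexive uniformly non-$\ell_1^3$ space. Subsequent work produced nonreflexive spaces with good type and cotype \cite{J78,PX} and related copies of $\ell_1^n$ to higher degrees of nonreflexivity \cite{DJL,deg}. To our knowledge, no criterion was known which decides on which side a general pattern falls.

We show that the criterion is the \emph{sign rank} $\rk S$. This is the least $d\in\en$ for which there are $u_1,\dots,u_m,v_1,\dots,v_n\in\er^d$ such that
\begin{equation}\label{E:rank}
\sigma_{ji}\ip{u_j}{v_i}>0\quad\text{whenever }\sigma_{ji}\ne0.
\end{equation}
By Theorem~\ref{T:main}, $S$-convexity implies the Banach-Saks property exactly when $\rk S\le2$. Sufficiency is an easy consequence of the classical theorem on J-convexity. The new part is necessity. We construct a nonreflexive space $Z$ which is $S$-convex for \emph{every} pattern of sign rank at least three. Thus the only patterns present in the sphere of $Z$ are those present in the sphere of every nonreflexive space. The construction is elementary and gives, as a special case, a short proof of the theorem of \cite{J74}.

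James proved that $\ell_1^2$ embeds almost isometrically into every nonreflexive space and that $\ell_1^3$ does not. In Section~\ref{S:sub} we extend these two results to all polyhedral spaces.

\section{Preliminaries}

All spaces are real. We write $B_X$ for the closed unit ball of $X$ and $c_{00}$ for the space of finitely supported sequences, with unit vectors $e_1,e_2,\dots$. A \emph{plane} is a two-dimensional normed space. A \emph{polyhedral space} is a finite-dimensional normed space whose unit ball is a polytope.

A normed space $Y$ is \emph{finitely representable} in $X$ if, for every $\delta>0$, every finite-dimensional subspace of $Y$ is $(1+\delta)$-isomorphic to a subspace of $X$. This relation is transitive, and it implies $\fl_S(Y)\le\fl_S(X)$ for every $S$. The space $X$ is \emph{superreflexive} if only reflexive Banach spaces are finitely representable in it.

Besides the Borsuk-Ulam theorem and the James distortion theorem for $c_0$, we use the following known results. None of them is needed for the construction of $Z$.

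\begin{itemize}
\item[(A)] A Banach space is superreflexive if and only if it has an equivalent uniformly convex norm \cite{Enflo}. Superreflexivity implies the Banach-Saks property \cite{Kaku}, which in turn implies reflexivity \cite{NiWa}.

\item[(B)] If $X$ is not superreflexive, then $\fl_{J_n}(X)=1$ for every $n$ \cite{J64,SS,JS}.

\item[(C)] (Brunel and Sucheston \cite{BS75,BS76}; for this formulation see \cite[Lemma 2.2 and Theorem 2.3]{OR}.) If $X$ is not superreflexive, then there is a norm $\abs{\cdot}$ on $c_{00}$ such that $(c_{00},\abs{\cdot})$ is finitely representable in $X$ and the following holds. Inserting or deleting zero coordinates does not change the norm. Replacing two adjacent coordinates by their sum does not increase the norm, and preserves it if their product is nonnegative.

\item[(D)] (Krivine \cite{Kri}, see also \cite{Ros}.) Let $\nu$ be a norm on $c_{00}$ for which $(e_k)$ is normalized and $1$-unconditional. Then there is $p\in[1,\infty]$ such that for all $k\in\en$ and $\delta>0$ some disjointly supported $b_1,\dots,b_k\in c_{00}$ are $(1+\delta)$-equivalent in $\nu$ to the canonical basis of $\ell_p^k$.
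\end{itemize}

Two rows of a pattern are \emph{adjacent} if they have nonzero entries in a common column. The pattern is \emph{connected} if the resulting graph on its rows is connected. Different components have their nonzero entries in disjoint sets of columns. Hence the sign rank of a pattern is the maximum of the sign ranks of its components.

\section{Characterization of patterns implying the Banach-Saks property}

The following theorem is the promised classification.

\begin{thm}\label{T:main}
For a pattern $S$ the following assertions are equivalent.
\begin{itemize}
\item[(i)] Every $S$-convex Banach space is superreflexive.
\item[(ii)] Every $S$-convex Banach space has the Banach-Saks property.
\item[(iii)] Every $S$-convex Banach space is reflexive.
\item[(iv)] $\rk S\le2$.
\item[(v)] The columns of $S$ can be permuted and multiplied by $\pm1$ so that the nonzero entries of each row change sign at most once.
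\end{itemize}
\end{thm}

The essential implication is (iii)$\Rightarrow$(iv). We prove it in a quantitative form and with one space serving for all patterns.

\begin{thm}\label{T:Z}
There is a separable nonreflexive Banach space $Z$ such that
\[
\fl_S(Z)\le1-\frac1{5000\,m^5n^2}
\]
for every $m\times n$ pattern $S$ with $\rk S\ge3$.
\end{thm}

Patterns therefore fall into three classes.

\begin{cor}\label{C:three}
Let $S$ be a pattern.
\begin{itemize}
\item If $\rk S=1$, then no nonzero space is $S$-convex.
\item If $\rk S=2$, then a Banach space has an equivalent $S$-convex norm if and only if it is superreflexive.
\item If $\rk S\ge3$, then $Z$ is $S$-convex, although $\bs(B_Z)\ge1$.
\end{itemize}
\end{cor}

Theorem~\ref{T:Z} is proved in the next section. Here we deduce the other two statements from it.

\begin{proof}[Proof of Theorem~\ref{T:main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow from (A), and (iii)$\Rightarrow$(iv) follows from Theorem~\ref{T:Z}.

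(iv)$\Rightarrow$(v). Let $u_j,v_i\in\er^2$ satisfy \eqref{E:rank}. After a small perturbation, the first coordinate of each $v_i$ is nonzero. Divide $v_i$ by this coordinate, and change the sign of the $i$-th column if the coordinate is negative. Now $v_i=(1,t_i)$. Order the columns so that $t_1\le\dots\le t_n$. Then $i\mapsto\ip{u_j}{v_i}$ is monotone for each $j$, which gives (v).

(v)$\Rightarrow$(i). The operations in (v) do not affect $\fl_S$. So we may assume that each row of $S$ arises, up to sign, from a row of $J_n$ by replacing some entries with zeros. Suppose that $X$ is not superreflexive and let $\delta>0$. By (B) there are $x_1,\dots,x_n\in B_X$ for which all the signed sums given by $J_n$ have norm greater than $n-\delta$. Omitting $n-k_j$ summands, we get $\norm{\sum_i\sigma_{ji}x_i}>k_j-\delta$ for each $j$. Hence $\fl_S(X)=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:three}]
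If \eqref{E:rank} holds with $d=1$ and $\norm x=1$, then the vectors $x_i=(\operatorname{sign}v_i)x$ show that $\fl_S(X)=1$.

For the second assertion, by (A) and Theorem~\ref{T:main} it suffices to show that if $X$ is uniformly convex and $\fl_S(X)=1$, then $\rk S=1$. The supremum defining $\fl_S$ is attained in an ultrapower of $X$, which is strictly convex. So this ultrapower contains vectors $x_i$ and unit vectors $y_j$ with $\sigma_{ji}x_i=y_j$ whenever $\sigma_{ji}\ne0$. Choose a functional $f$ vanishing at no $y_j$. The numbers $u_j=f(y_j)$ and $v_i=f(x_i)$ satisfy \eqref{E:rank}.

The third assertion follows from Theorem~\ref{T:Z} and \cite[Theorem 5.2]{BKS}.
\end{proof}

\section{A nonreflexive space omitting all patterns of higher rank}

Let $Z_0=\{x\in c_{00}\colon\sum_tx(t)=0\}$. For $N\in\en$ let $\E_N$ be the set of $N$-periodic functions $\ep\colon\zet\to\{-1,1\}$. For $\ep\in\E_N$ and $x\in Z_0$ supported in $[1,N]$ put
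\[
\ip\ep x=\sum_{t=1}^N\ep(t)x(t),\qquad
c(\ep)=\#\{t\in[1,N]\colon\ep(t)\ne\ep(t+1)\}.
\]
Intervals in this section are intervals of integers. We define
\begin{align}
\Phi_s(x)&=\max_{\ep\in\E_N}\big(\ip\ep x-s\,c(\ep)\big),\qquad s\ge0,\label{E:Phi}\\
\norm x&=\left(\int_0^\infty\Phi_s(x)\,ds\right)^{1/2}.\label{E:norm}
\end{align}
Thus $\Phi_s(x)$ is computed like the $\ell_1$-norm, except that each change of sign costs $s$. It does not depend on $N$. Indeed, deleting the last entry of a period does not increase $c$, and repeating the last entry does not change $c$.

\begin{lemma}\label{L:norm}
Formula \eqref{E:norm} defines a norm on $Z_0$, and the completion $Z$ of $Z_0$ is not reflexive.
\end{lemma}

\begin{proof}
The function $\Phi_s(x)$ is convex and even in $x$, and it is convex and continuous in $s$. Constant sign functions give the value $0$ in \eqref{E:Phi}, and all others have $c(\ep)\ge2$. Hence $0\le\Phi_s(x)\le(\norm x_1-2s)_+$ and the integral is finite. For $\lambda>0$ we have $\Phi_s(\lambda x)=\lambda\Phi_{s/\lambda}(x)$. So the integral is an even, convex, $2$-homogeneous function of $x$, and its square root is a seminorm.

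Put $f_k(x)=\sum_{t\le k}x(t)$ and take $N>k$. The two sign functions which are constant on $[1,k]$ and have the opposite value on $[k+1,N]$ give $\Phi_s(x)\ge2(\abs{f_k(x)}-s)_+$. Therefore $\abs{f_k(x)}\le\norm x$ for all $k$. It follows that $\norm\cdot$ is a norm and that each $f_k$ extends to $Z$. By density, $f_k(z)\to0$ for every $z\in Z$.

The vectors $z_l=e_1-e_{l+1}$ lie in $B_Z$ and satisfy $f_k(z_l)=1$ for $l\ge k$. A weak cluster point $z$ of $(z_l)$ would have $f_k(z)=1$ for all $k$. So no such point exists.
\end{proof}

The idea of the proof of Theorem~\ref{T:Z} is as follows. If a simplex lies near the sphere, then a sign function which is optimal in \eqref{E:Phi} for its barycenter is, on average over $s$, nearly optimal for all its vertices. Nearly optimal sign functions for one vector must oscillate in step. Finally, a system of sign functions oscillating in step according to $S$ yields a planar solution of \eqref{E:rank}.

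To make this precise, by a \emph{run} of $\ep\in\E_N$ we mean a maximal interval on which $\ep$ is constant, provided it is finite. A constant function has no runs. We count runs \emph{per period}, that is, up to translation by multiples of $N$. The \emph{core} of a family of sign functions is the set of points at which they all have the same value. For $0<\eta<1$ put
\[
\Gamma_{s,\eta}(x)=\Phi_{(1-\eta)s}(x)+\Phi_{(1+\eta)s}(x)-2\Phi_s(x).
\]
This is nonnegative by convexity in $s$, and a change of variables gives
\begin{equation}\label{E:Gamma}
\int_0^\infty\Gamma_{s,\eta}(x)\,ds
=\left(\frac1{1-\eta}+\frac1{1+\eta}-2\right)\norm x^2
=\frac{2\eta^2}{1-\eta^2}\norm x^2.
\end{equation}

\begin{lemma}\label{L:anal}
Let $x\in Z_0$ be supported in $[1,N]$, let $s>0$ and $0<\eta<1$. For $\ep\in\E_N$ put
\[
\Delta(\ep)=\Phi_s(x)-\ip\ep x+s\,c(\ep)\ge0.
\]
Let $\ep_1,\dots,\ep_k\in\E_N$, and let $d$ be the number per period of runs of $\ep_1$ which miss the core of $\ep_1,\dots,\ep_k$. Then
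\[
\eta sd\le\Gamma_{s,\eta}(x)+3\sum_{j=1}^k\Delta(\ep_j).
\]
\end{lemma}

\begin{proof}
Put $D=\sum_j\Delta(\ep_j)$. For $\alpha,\beta\in\E_N$ we have
\[
c(\min(\alpha,\beta))+c(\max(\alpha,\beta))\le c(\alpha)+c(\beta),
\]
as one checks on each pair $\{t,t+1\}$ separately. Since $\min(\alpha,\beta)+\max(\alpha,\beta)=\alpha+\beta$, the same inequality holds for $\Delta$. As $\Delta\ge0$, the function $\mu=\min_j\ep_j$ satisfies $\Delta(\mu)\le D$ by induction.

Let $U$ be the union of those runs of $\ep_1$ which miss the core and on which $\ep_1=1$. Let $d^+$ be their number per period. Then $\mu=-1$ on $U$. We exchange the values of $\ep_1$ and $\mu$ on $U$, that is, we put
\[
\ep'=\ep_1-2\cdot\mathbf 1_U,\qquad\mu'=\mu+2\cdot\mathbf 1_U.
\]
Both functions belong to $\E_N$, and
\[
\ep'+\mu'=\ep_1+\mu,\qquad c(\ep')=c(\ep_1)-2d^+,\qquad c(\mu')\le c(\mu)+2d^+.
\]
Consequently
\[
\Delta(\ep')\le\Delta(\ep')+\Delta(\mu')\le\Delta(\ep_1)+\Delta(\mu)\le2D.
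\]
Using $\ep_1$ and $\ep'$ as competitors in \eqref{E:Phi}, we obtain
\begin{align*}
\Phi_{(1-\eta)s}(x)&\ge\Phi_s(x)-\Delta(\ep_1)+\eta s\,c(\ep_1),\\
\Phi_{(1+\eta)s}(x)&\ge\Phi_s(x)-\Delta(\ep')-\eta s\,c(\ep').
\end{align*}
Adding these gives $2\eta sd^+\le\Gamma_{s,\eta}(x)+3D$. The same argument for $-x$ and $-\ep_1,\dots,-\ep_k$ gives the same bound for $d-d^+$, and the lemma follows.
\end{proof}

The next lemma is the only place where the sign rank is used.

\begin{lemma}\label{L:comb}
Let $S$ be a connected $m\times n$ pattern with $\rk S\ge3$, and let $\ep_1,\dots,\ep_m\in\E_N$. For each nonzero column $i$ let $C_i$ be the core of the family $\{\sigma_{ji}\ep_j\colon\sigma_{ji}\ne0\}$. Call a triple $(j,i,R)$ a \emph{defect} if $\sigma_{ji}\ne0$ and $R$ is a run of $\ep_j$ missing $C_i$. If $d$ is the number of defects per period, then
\[
c(\ep_j)\le(2m+2)d,\qquad j=1,\dots,m.
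\]
\end{lemma}

\begin{proof}
For an interval $I=[a,b]$ let $c_j(I)$ be the number of $t\in[a,b-1]$ with $\ep_j(t)\ne\ep_j(t+1)$. We say that a run is \emph{inside} $I$ if it is contained in $[a+1,b-1]$. If $c_j(I)\ge1$, exactly $c_j(I)-1$ runs of $\ep_j$ are inside $I$. Let $d(I)$ be the number of defects whose run is inside $I$.

\emph{Step 1. For all rows $j,k$ and every interval $I$,}
\begin{equation}\label{E:step1}
c_j(I)\le c_k(I)+2(m-1)+2d(I).
\end{equation}

Suppose first that $\sigma_{ji}\sigma_{ki}\ne0$ for some $i$. Let $h$ be the number of defects $(j,i,R)$, for these $j$ and $i$, with $R$ inside $I$. Mark a point of $C_i$ in each of the other runs of $\ep_j$ inside $I$. At least $c_j(I)-2-2h$ pairs of consecutive runs are both marked. At the two marked points of such a pair $\ep_j$ takes opposite values. So does $\ep_k$, since both points lie in $C_i$. Different pairs thus yield different sign changes of $\ep_k$, and so $c_j(I)\le c_k(I)+2+2h$.

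In general, join $j$ to $k$ by a path of distinct, successively adjacent rows and add these inequalities. The path has at most $m-1$ edges, and no defect is counted twice. This proves \eqref{E:step1}.

\emph{Step 2. If $c_j(I)\ge2$ for all $j$, then $d(I)\ge1$.}

Let $I=[a,b]$ and suppose that $d(I)=0$. Let $\tau_j$ be the first point after $a$ at which $\ep_j$ differs from $\ep_j(a)$, and let $R_j$ be the run of $\ep_j$ starting at $\tau_j$. This run is inside $I$. Hence it meets $C_i$ whenever $\sigma_{ji}\ne0$.

For a nonzero column $i$, let $t_i$ be the least point of $C_i$ with $t_i\ge a$. Let $\gamma_i$ be the common value of $\sigma_{ji}\ep_j(t_i)$ over the rows with $\sigma_{ji}\ne0$. For each such row we have $t_i\le\max R_j$. Therefore $\ep_j(t_i)=\ep_j(a)$ if $\tau_j>t_i$, and $\ep_j(t_i)=-\ep_j(a)$ if $\tau_j\le t_i$. In other words,
\[
\sigma_{ji}=\gamma_i\,\ep_j(a)\operatorname{sign}\left(\tau_j-t_i-\tfrac12\right)\quad\text{whenever }\sigma_{ji}\ne0.
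\]
The vectors $u_j=\ep_j(a)(\tau_j,1)$ and $v_i=\gamma_i(1,-t_i-\frac12)$, with $v_i=0$ for zero columns, now satisfy \eqref{E:rank}. This contradicts $\rk S\ge3$.

\emph{Step 3.} Fix $r\in\en$ and put $a_0=0$. Given $a_{h-1}$, let $a_h\in[a_{h-1},rN]$ be the least point with $\min_jc_j([a_{h-1},a_h])=2$, as long as one exists. Let $a_l$ be the last point obtained, and put $a_{l+1}=rN$ and $I_h=[a_{h-1},a_h]$.

For each $h\le l+1$ we have $\min_kc_k(I_h)\le2$, so \eqref{E:step1} gives $c_j(I_h)\le2m+2d(I_h)$. By Step~2 and periodicity,
\[
l\le\sum_{h=1}^{l+1}d(I_h)\le rd.
\]
Hence
\[
r\,c(\ep_j)=\sum_{h=1}^{l+1}c_j(I_h)\le2m(l+1)+2rd\le2m+(2m+2)rd.
\]
It remains to divide by $r$ and let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Z}]
The space $Z$ is separable, and it is nonreflexive by Lemma~\ref{L:norm}. Let $\rk S\ge3$. Some component of $S$ has sign rank at least three, and deleting rows cannot decrease $\fl_S$. So we may assume that $S$ is connected. By density it suffices to consider vectors $x_1,\dots,x_n\in Z_0\cap B_Z$. Choose $N$ so that all of them are supported in $[1,N]$, and put
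\[
y_j=\frac1{k_j}\sum_{i=1}^n\sigma_{ji}x_i,\qquad\theta=\min_j\norm{y_j},\qquad\eta=\frac1{48m^2n}.
\]

Fix $s>0$. For each $j$ choose $\ep_j\in\E_N$ with $\Phi_s(y_j)=\ip{\ep_j}{y_j}-s\,c(\ep_j)$. Whenever $\sigma_{ji}\ne0$, put
\[
\Delta_{ji}=\Phi_s(x_i)-\ip{\sigma_{ji}\ep_j}{x_i}+s\,c(\ep_j)\ge0.
\]
The sum of all these numbers is
\[
D(s)=\sum_{j=1}^m\Big(\sum_{i\colon\sigma_{ji}\ne0}\Phi_s(x_i)-k_j\Phi_s(y_j)\Big).
\]
It does not depend on the choice of the $\ep_j$, and by \eqref{E:norm}
\begin{equation}\label{E:D}
\int_0^\infty D(s)\,ds\le mn(1-\theta^2).
\end{equation}

Let $d$ be the number of defects per period of $\ep_1,\dots,\ep_m$. Apply Lemma~\ref{L:anal} to $x_i$ and the family $\{\sigma_{ji}\ep_j\colon\sigma_{ji}\ne0\}$, with each of its at most $m$ members in the first place. Summing over these members and over $i$, we get
\[
\eta sd\le m\sum_{i=1}^n\Gamma_{s,\eta}(x_i)+3mD(s).
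\]
On the other hand, \eqref{E:Phi} and Lemma~\ref{L:comb} give
\[
\Phi_s(y_1)-\Phi_{2s}(y_1)\le s\,c(\ep_1)\le4msd.
\]
Therefore, for every $s>0$,
\[
\eta\big(\Phi_s(y_1)-\Phi_{2s}(y_1)\big)\le4m^2\sum_{i=1}^n\Gamma_{s,\eta}(x_i)+12m^2D(s).
\]
We integrate over $s$. The left-hand side yields $\frac\eta2\norm{y_1}^2$. Using \eqref{E:Gamma}, \eqref{E:D} and $\frac2{1-\eta^2}\le3$, we obtain
\[
\frac\eta2\,\theta^2\le12m^2n\eta^2+12m^3n(1-\theta^2)=\frac\eta4+12m^3n(1-\theta^2).
\]
Hence
\[
\frac\eta4\le\left(12m^3n+\frac\eta2\right)(1-\theta^2)\le26m^3n(1-\theta).
\]
This means that $1-\theta\ge(4992\,m^5n^2)^{-1}$, which completes the proof.
\end{proof}

\begin{remark}
The function $\Phi_s$ is a version of the truncated variation of the sequence of partial sums of $x$, and it is closely related to the $K$-functional between bounded variation and $\ell_\infty$. Looking for B-convex nonreflexive spaces in this interpolation scale is the idea of Pisier and Xu \cite{PX}. What matters here is the exact formula \eqref{E:norm}, since $S$-convexity is not an isomorphic property. The first inequality in the proof of Lemma~\ref{L:anal} is the familiar submodularity of perimeter.
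\end{remark}

\section{Finite-dimensional subspaces of nonreflexive spaces}\label{S:sub}

Call a finite-dimensional normed space \emph{unavoidable} if it is finitely representable in every nonreflexive Banach space. Euclidean spaces are unavoidable by Dvoretzky's theorem. The space $\ell_1^2$ is unavoidable by \cite{J64}, while $\ell_1^3$ is not by \cite{J74}. For polyhedral spaces only the dimension matters.

\begin{thm}\label{T:poly}
For a polyhedral space $E$ the following assertions are equivalent.
\begin{itemize}
\item[(i)] $E$ is unavoidable.
\item[(ii)] $E$ is finitely representable in $Z$.
\item[(iii)] $\dim E\le2$.
\end{itemize}
\end{thm}

The implication (iii)$\Rightarrow$(i) is a special case of the next theorem.

\begin{thm}\label{T:planes}
If $X$ is not superreflexive, then there is $p\in[1,\infty]$ such that $(E_1\oplus\dots\oplus E_k)_{\ell_p}$ is finitely representable in $X$ for all planes $E_1,\dots,E_k$. In particular, every plane is unavoidable.
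\end{thm}

One might now expect every unavoidable space of dimension at least three to be Euclidean. This is false.

\begin{example}\label{EX}
There are unavoidable spaces of dimensions three and four which are not Euclidean.
\end{example}

\begin{proof}[Proof of Theorem~\ref{T:poly}]
In view of Lemma~\ref{L:norm} and Theorem~\ref{T:planes}, only (ii)$\Rightarrow$(iii) needs a proof. Let $W=\{\pm w_1,\dots,\pm w_n\}$ be the set of vertices of $B_E$, and let $\pm f_1,\dots,\pm f_m$ be the vertices of $B_{E^*}$. Put $\sigma_{ji}=f_j(w_i)$ if $\abs{f_j(w_i)}=1$, and $\sigma_{ji}=0$ otherwise. This is a pattern, and $\fl_S(E)=1$ because $f_j(\sum_i\sigma_{ji}w_i)=k_j$. By (ii), $\fl_S(Z)=1$. So Theorem~\ref{T:Z} provides $u_j,v_i\in\er^2$ satisfying \eqref{E:rank}.

Define $v(\pm w_i)=\pm v_i$. For $w\in W$ and $\norm x=1$, let $\lambda_w(x)$ be the distance from $x$ to the union of the facets of $B_E$ which do not contain $w$. Then
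\[
g(x)=\sum_{w\in W}\lambda_w(x)v(w)
\]
is a continuous odd map from the unit sphere of $E$ to $\er^2$.

Suppose that $f_j(x)=1$. If $\lambda_w(x)>0$, then $f_j(w)=1$, and so $\ip{u_j}{v(w)}>0$. Moreover, $\lambda_w(x)>0$ for every vertex $w$ of the smallest face containing $x$. Thus $\ip{u_j}{g(x)}>0$. Every unit vector $x$ has $f_j(x)=\pm1$ for some $j$, so $g$ has no zero. By the Borsuk-Ulam theorem, $\dim E\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:planes}]
Let $\abs\cdot$ be the norm from (C), scaled so that $\abs{e_1}=1$. We write elements of $c_{00}$ as finite words of real numbers. Juxtaposition denotes concatenation, $w^r$ is the word $w$ repeated $r$ times, and $[c]$ is the word $(c,-c)$. By (C), deleting a subword $[c]$ does not increase the norm. Deleting arbitrary letters changes the norm by at most the sum of their absolute values.

The numbers $a_r=\abs{[1]^r}$ are positive and nondecreasing. If they are bounded, then $(e_{2k-1}-e_{2k})$ is equivalent to the canonical basis of $c_0$. By the James distortion theorem, every finite-dimensional space is then finitely representable in $X$, and we are done. So assume that $a_r\to\infty$. Fix a free ultrafilter $\mathcal U$ on $\en$ and put
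\[
\nu(c_1,\dots,c_k)=\lim_{r,\mathcal U}\frac1{a_r}\big|[c_1]^r\cdots[c_k]^r\big|.
\]
This is a norm on $c_{00}$ with $\max_j\abs{c_j}\le\nu(c)\le\sum_j\abs{c_j}$. The word $[c]^r$ without its first letter equals the word $[-c]^r$ without its last letter. As $a_r\to\infty$, the norm $\nu$ is therefore $1$-unconditional.

Let $E$ be a polyhedral plane, and let $f_1,\dots,f_l=f_0$ be the vertices of $B_{E^*}$ in cyclic order. The word
\[
w_E(x)=\Big(\tfrac12(f_h-f_{h-1})(x)\Big)_{h=1}^l
\]
depends linearly on $x\in E$. Along the boundary of $B_{E^*}$, the value $f(x)$ rises monotonically from $-\norm x$ to $\norm x$ and then falls monotonically back. Hence $w_E(x)=w'w''$, where $w''w'$ consists of nonnegative letters with sum $\norm x$ followed by nonpositive letters with sum $-\norm x$. Now
\[
w_E(x)^{r+1}=w'(w''w')^rw''.
\]
The absolute values of the letters of the two outer subwords add up to $2\norm x$. The middle part becomes $[\norm x]^r$ when adjacent letters of equal sign are merged.

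For polyhedral planes $E_1,\dots,E_k$ consider the linear maps
\[
T_r(x_1,\dots,x_k)=\frac1{a_r}\,w_{E_1}(x_1)^{r+1}\cdots w_{E_k}(x_k)^{r+1}.
\]
By the previous paragraph, $\abs{T_r(x_1,\dots,x_k)}$ differs from $a_r^{-1}\big|[\norm{x_1}]^r\cdots[\norm{x_k}]^r\big|$ by at most $2a_r^{-1}\sum_j\norm{x_j}$. So it converges along $\mathcal U$ to $\nu(\norm{x_1},\dots,\norm{x_k})$. These seminorms are equicontinuous, so the convergence is uniform on bounded sets. Thus the $\nu$-sum of $E_1,\dots,E_k$ is finitely representable in $X$. By approximation, the same holds for arbitrary planes.

Finally, take $p$ and $b_1,\dots,b_k$ from (D). Form a $\nu$-sum of planes whose $t$-th summand is $E_j$ when $b_j(t)\ne0$. Send $(x_1,\dots,x_k)$ to the vector with coordinates $b_j(t)x_j$ at these places and $0$ elsewhere. Its norm is $\nu(\sum_j\norm{x_j}b_j)$. This is a $(1+\delta)$-isomorphic embedding of $(E_1\oplus\dots\oplus E_k)_{\ell_p}$.
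\end{proof}

\begin{proof}[Proof of Example~\ref{EX}]
Let $\varphi\ne0$ be an even $C^\infty$ function on $\er$ supported in $\{1\le\abs u\le2\}$. For small $\lambda\ge0$ and $p\in[1,\infty)$ put
\[
f_\lambda(u)=\sqrt{1+u^2}+\lambda\varphi(u),\qquad
g_{\lambda,p}(u)=\Big(\frac d{du}\big(uf_\lambda(u)^p\big)\Big)^{1/p}.
\]
Then $g_{0,p}(u)=(1+u^2)^{1/2-1/p}(1+(p+1)u^2)^{1/p}$, and differentiation gives
\[
\frac{g_{0,p}''(u)}{g_{0,p}(u)}=\frac{3+6u^2+(p^2-1)u^4}{(1+u^2)^2(1+(p+1)u^2)^2}.
\]
This is positive everywhere, and for $1\le u\le2$ it is at least $1/2025$, independently of $p$. Further,
\[
\log g_{\lambda,p}(u)=\log f_\lambda(u)+\frac{\log p}p+\frac1p\log\left(\frac1p+\frac{uf_\lambda'(u)}{f_\lambda(u)}\right),
\]
and $uf_0'(u)/f_0(u)\ge\frac12$ for $1\le u\le2$. So, as $\lambda\to0$, the first two derivatives of $\log g_{\lambda,p}$ stay bounded and converge to those of $\log g_{0,p}$, uniformly in $u\in[1,2]$ and $p\in[1,\infty)$. We may therefore fix $\lambda>0$ such that $f=f_\lambda$ and all the functions $g_p=g_{\lambda,p}$ are positive, even and convex.

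Put $F(u,t)=\abs tf(u/t)$ and $G_p(u,t)=\abs tg_p(u/t)$, extended by continuity to $t=0$. For $\abs u>2\abs t$ these functions are given by the explicit formulas with $\lambda=0$. So they are smooth and positive away from the origin, with positive semidefinite Hessians. They are even in each variable, and hence they are monotone norms on $\er^2$.

Let $E=\er^3\times\er$ with the norm $\norm{(x,t)}=F(\norm x_2,t)$. This norm agrees with the standard Euclidean norm on a nonempty open set, but not everywhere. So its square is not a quadratic form. The same is true on the subspace $\er^2\times\er$.

Let $\omega$ be the uniform probability measure on the unit sphere of $\er^3$. Under $\omega$, the function $\xi\mapsto\ip\xi x$ is uniformly distributed on $[-\norm x_2,\norm x_2]$. Hence for $x\ne0$, $t\ne0$ and $\rho=\norm x_2/\abs t$,
\[
\int G_p(\ip\xi x,t)^p\,d\omega(\xi)=\frac{\abs t^p}\rho\int_0^\rho g_p(u)^p\,du=\abs t^pf(\rho)^p=\norm{(x,t)}^p.
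\]
By continuity, the first and last expressions agree on all of $E$. Approximating the integral by Riemann sums, we see that for every $p<\infty$ the space $E$ embeds almost isometrically into finite $\ell_p$-sums of planes. For $p=\infty$ this holds for any finite-dimensional space. By Theorem~\ref{T:planes}, $E$ and its subspaces are unavoidable.
\end{proof}

\begin{remark}
Long periodic words in the norm from (C) were already used by Brunel and Sucheston \cite{BS75} in their treatment of J-convexity. A statement of the same form as Theorem~\ref{T:planes}, on an $\ell_p$-sum finitely representable in a given non-superreflexive space, is derived from (C) in \cite[Proposition 2.8]{fincod}. We claim no novelty for this method. The topological step in the proof of Theorem~\ref{T:poly} is an instance of the known Borsuk-Ulam lower bound for the sign rank, see \cite{FHV}.
\end{remark}

\section{Final remarks and open problems}

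The pattern defining uniformly non-$\ell_1^3$ spaces has sign rank three. Indeed, any $v_1,v_2,v_3\in\er^2$ satisfy a nontrivial relation $\sum\alpha_iv_i=0$, and \eqref{E:rank} fails for a row with $\sigma_{ji}\alpha_i\ge0$ for all $i$. So Theorem~\ref{T:Z} contains the theorem of \cite{J74}.

It cannot be reduced to finitely many forbidden submatrices, because for every $k$ there is a pattern of sign rank at least three in which any $k$ rows have sign rank one. To see this, take the pattern from the proof of Theorem~\ref{T:poly} for a symmetric polytope inscribed in the unit sphere of $\er^3$, with all facets of diameter less than $1/k$. For a connected set of at most $k$ rows, choose signs $u_j$ so that the union of the facets $\{u_jf_j=1\}$ is connected. This union has diameter less than $1$, so some linear functional $h$ is positive on it. Then $u_j$ and $v_i=h(w_i)$ satisfy \eqref{E:rank}.

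Theorem~\ref{T:main} is complete for patterns and Theorem~\ref{T:poly} for polyhedral spaces, but we have not determined all unavoidable spaces. Theorem~\ref{T:planes} gives a sufficient condition, and we do not know whether it is necessary.

\begin{question}
Does every unavoidable space embed almost isometrically into finite $\ell_p$-sums of planes, for every $p\in[1,\infty)$?
\end{question}

Corollary~\ref{C:three} describes the spaces isomorphic to $S$-convex ones only when $\rk S\le2$.

\begin{question}
Which Banach spaces have an equivalent norm that is $S$-convex for every pattern $S$ of sign rank at least three?
\end{question}

\end{document}
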